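# A short proof of Yakimova's theorem on contractions of Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova's contraction theorem gives a numerical criterion for the highest components of a system of Casimir polynomials to remain independent under a contraction, and conditions under which they generate the new Poisson centre. The generation statement was deduced from a theorem of Panyushev, Premet and Yakimova, whose proof analyses a carefully chosen algebraic relation. We replace that analysis by one application of Euler's identity. The result is a self-contained proof of the whole theorem in about a page.

## 1. The theorem

Let $K$ be a field of characteristic zero. Put $A=K[x_1,\dots,x_n]$, $L=K(x_1,\dots,x_n)$ and $\omega=dx_1\wedge\dots\wedge dx_n$. Dimensions of varieties are taken over $\overline K$.

Let $\pi$ be a polynomial Poisson tensor, with bracket $\{u,v\}=\pi(du\wedge dv)$ and centre $Z(\pi)=\{h\in A:\{h,A\}=0\}$. Its *index* $\ell$ is the corank over $L$ of the matrix $(\{x_i,x_j\})$. Write $n-\ell=2r$. Then $\Lambda^r\pi\neq0$, and the zero locus of $\Lambda^r\pi$ is the set $\operatorname{Sing}\pi$ on which the rank of $\pi$ drops.

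For an $\ell$-form $\alpha$, define the $2r$-vector $\alpha/\omega$ by $\alpha\wedge\beta=(\alpha/\omega)(\beta)\,\omega$. It has the same coefficients as $\alpha$, up to order and sign. Polynomials $F_1,\dots,F_\ell$ satisfy the *Kostant equality* for $\pi$ if
$$
\frac{dF_1\wedge\dots\wedge dF_\ell}{\omega}=\Lambda^r\pi. \tag{1}
$$

Let $\varphi_t\in GL_n(K[t^{\pm1}])$ be a family of linear changes of variables with determinant $t^D$. It need not be a one-parameter group. We let it act on $A[t^{\pm1}]$, and treat $t$ as a scalar in all differentials and brackets. The tensor $\pi_t=\varphi_t^{-1}(\pi)$ has bracket
$$
\{u,v\}_t=\varphi_t^{-1}\{\varphi_tu,\varphi_tv\}.
$$
If the coefficients of $\pi_t$ lie in $A[t]$, then $\tilde\pi=\pi_t|_{t=0}$ is called a *contraction* of $\pi$. It is a Poisson tensor, as one sees by setting $t=0$ in the Jacobi identity.

For $0\ne F\in A$, the integer $\deg_tF$ and the *highest component* $F^\bullet\in A\setminus\{0\}$ are defined by
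$$
t^{\deg_tF}\varphi_t^{-1}(F)\in F^\bullet+tA[t].
$$

**Theorem** (Yakimova [Y, Theorem 3.8]). *Suppose that $\pi$ and its contraction $\tilde\pi$ both have index $\ell$, and that $F_1,\dots,F_\ell\in Z(\pi)$ satisfy the Kostant equality.*

*(i) One has $\sum_i\deg_tF_i\ge D$. If the inequality is strict, the $F_i^\bullet$ are algebraically dependent.*

*(ii) If $\sum_i\deg_tF_i=D$, the $F_i^\bullet$ are algebraically independent and satisfy the Kostant equality for $\tilde\pi$.*

*(iii) If $\sum_i\deg_tF_i=D$, $\dim\operatorname{Sing}\tilde\pi\le n-2$, and every $F_i^\bullet$ is homogeneous, then $Z(\tilde\pi)=K[F_1^\bullet,\dots,F_\ell^\bullet]$.*

The motivating example is the contraction of a reductive Lie algebra $\mathfrak g=\mathfrak f\oplus V$ to $\mathfrak f\ltimes V$, where $\mathfrak f$ is a subalgebra and $V$ becomes an abelian ideal. There the $F_i$ are suitably normalised basic invariants, $\deg_t$ is the degree in $V$, and $D=\dim V$. See [PY] for recent applications.

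## 2. The known proof and what is new

The simplest complete proof previously known to me is the original one. It obtains (i) and (ii) by passing to the limit in (1). For (iii), it uses the bound $\operatorname{tr.deg}Z(\tilde\pi)\le\ell$ and then quotes the following result, which contains the difficulty.

> [PPY, Theorem 1.1], inspired by Skryabin [S, Theorem 5.4]. Give the variables positive weights. If $f_1,\dots,f_\ell$ are homogeneous and their differentials are linearly independent outside a set of codimension at least 2, then every $h\in A$ algebraic over $K[f_1,\dots,f_\ell]$ belongs to that ring.

The proof in [PPY] is an induction on $\deg h$ with the following steps.

1. Reduce to the case where any $\ell$ of $f_1,\dots,f_\ell,h$ are algebraically independent.
2. Show that the coefficients in $dh=\sum a_i\,df_i$ are polynomials to which the induction hypothesis applies.
3. Choose a relation $\sum_{j=0}^kS_j(f)h^j=0$, minimising first $k$ and then $\deg S_k$. Differentiate it to obtain $\ell$ further relations.
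4. Use the minimality of $\deg S_k$ to show that one may take $S_k=1$.
5. Use the minimality of $k$ to show that $h+S_{k-1}(f)/k$ is constant.

**What is new here is that steps 1, 3, 4 and 5 can all be replaced by the single identity (4) below.** The resulting proof of (iii) uses no algebraic relations, algebraic closures or transcendence degrees.

I keep the induction and step 2 from [PPY], and the limit argument for (i) and (ii) from [Y]. Both are proved in full below. Euler's identity was used by Pichereau [P, Proposition 4.2] in the case of one Casimir $f$ in three variables, where it shows that $f$ divides $h$. With several Casimirs there is no such divisibility, and step 2 takes its place.

Besides linear algebra and unique factorisation in $A$, we need only the textbook Jacobian criterion: in characteristic zero, $f_1,\dots,f_\ell$ are algebraically independent if and only if $df_1\wedge\dots\wedge df_\ell\ne0$. In the proof of the theorem it serves only to express (i) and (ii) in terms of algebraic independence.

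## 3. Proof of the theorem

The $F_i$ are nonzero by (1). Put
$$
G_i=t^{\deg_tF_i}\varphi_t^{-1}(F_i)\in A[t],\qquad f_i=G_i|_{t=0}=F_i^\bullet,
$$
$$
\Phi=df_1\wedge\dots\wedge df_\ell,\qquad e=\sum_i\deg_tF_i-D.
$$

**Parts (i) and (ii).** The change of variables $\varphi_t^{-1}$ sends $\pi$ to $\pi_t$ and $\omega$ to $t^{-D}\omega$. It therefore turns (1) into
$$
\frac{dG_1\wedge\dots\wedge dG_\ell}{\omega}=t^{e}\,\Lambda^r\pi_t. \tag{2}
$$
The left side is polynomial in $t$. So is $\Lambda^r\pi_t$, and its constant term $\Lambda^r\tilde\pi$ is nonzero because $\tilde\pi$ has index $\ell$. Hence $e\ge0$.

Now set $t=0$. If $e>0$, we get $\Phi=0$. If $e=0$, we get $\Phi/\omega=\Lambda^r\tilde\pi\ne0$. By the Jacobian criterion, this proves (i) and (ii).

**Lemma.** *Let $f_1,\dots,f_\ell\in A$ be any homogeneous polynomials such that the coefficients of $\Phi=df_1\wedge\dots\wedge df_\ell$ have greatest common divisor $1$. If $h\in A$ and $dh\wedge\Phi=0$, then $h\in K[f_1,\dots,f_\ell]$.*

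*Proof.* We use induction on $\deg h$, the case of constants being clear. The coefficients of $\Phi$ are homogeneous of one degree, so each homogeneous component of $h$ satisfies the hypothesis. We may therefore assume that $h$ is homogeneous of positive degree.

Since $\Phi\neq0$ and $dh\wedge\Phi=0$, we can write $dh=\sum_i a_i\,df_i$ with $a_i\in L$. Then
$$
a_i\Phi=df_1\wedge\dots\wedge df_{i-1}\wedge dh\wedge df_{i+1}\wedge\dots\wedge df_\ell. \tag{3}
$$
We read three facts from (3).

- **(a)** The denominator of $a_i$, in lowest terms, divides every coefficient of $\Phi$. Hence $a_i\in A$.
- **(b)** Applying $d$ gives $da_i\wedge\Phi=0$.
- **(c)** Either $a_i=0$, or $\deg a_i=\deg h-\deg f_i<\deg h$. Here $\deg f_i>0$ because $\Phi\ne0$.

By induction, $a_i\in K[f_1,\dots,f_\ell]$. Evaluating $dh=\sum_i a_i\,df_i$ on the Euler vector field $\sum_jx_j\,\partial/\partial x_j$ gives
$$
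(\deg h)\,h=\sum_i(\deg f_i)\,a_if_i. \tag{4}
$$
Thus $h\in K[f_1,\dots,f_\ell]$. ∎

**Part (iii).** Since $F_i\in Z(\pi)$, we have $\{G_i,x_j\}_t=0$ for all $j$. Setting $t=0$ shows that $f_i\in Z(\tilde\pi)$.

Let $h\in Z(\tilde\pi)$. The $\ell+1$ forms $dh,df_1,\dots,df_\ell$ lie in the kernel of $\tilde\pi$, which has dimension $\ell$ over $L$. Hence $dh\wedge\Phi=0$.

By (ii), the zero locus of $\Phi$ is $\operatorname{Sing}\tilde\pi$. This contains no hypersurface, so the coefficients of $\Phi$ have greatest common divisor $1$. The Lemma gives $h\in K[f_1,\dots,f_\ell]$, which completes the proof of the theorem. ∎

## 4. Remarks on homogeneity

Nothing in this section is needed for the theorem.

**Weights.** The Lemma and its proof remain valid when the $x_j$ have positive integer weights $w_j$. Give $dx_j$ the weight $w_j$, so that $\Phi$ is a homogeneous form, and use the vector field $\sum_jw_jx_j\,\partial/\partial x_j$. Thus (iii) also holds for weighted homogeneous $F_i^\bullet$. With the Jacobian criterion, this recovers [PPY, Theorem 1.1] in full.

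**The hypothesis cannot simply be omitted.** Take $\pi=0$ and $\varphi_t=\mathrm{id}$. Then $\ell=n$, the singular set is empty, and (1) says that $(F_1,\dots,F_n)$ has Jacobian determinant $1$. So (iii) without homogeneity would imply the Jacobian conjecture (compare [JZ, §1]). Alpöge has disproved that conjecture for $n\ge3$; see [G].

If $\tilde\pi$ itself is homogeneous, as it is for a Lie algebra, the centre is nevertheless a polynomial ring.

**Proposition.** *Keep the hypotheses of (iii), except the homogeneity of the $F_i^\bullet$. Assume instead that the coefficients of $\tilde\pi$ are homogeneous of one degree. Then one can choose a homogeneous component $g_i$ of each $F_i^\bullet$ so that $g_1,\dots,g_\ell$ freely generate $Z(\tilde\pi)$ and satisfy the Kostant equality for $\tilde\pi$ up to a nonzero scalar.*

*Proof.* Since $\tilde\pi$ is homogeneous, all homogeneous components of the $f_i=F_i^\bullet$ are central. By (ii), the coefficients of $\Phi$ are homogeneous of one degree $m$. Expand $\Phi$ multilinearly in the homogeneous components of the $f_i$. Some term $\Psi=dg_1\wedge\dots\wedge dg_\ell$ is nonzero and has coefficients of degree $m$.

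As in the proof of (iii), $dg_i\wedge\Phi=0$. Fact (a) did not use homogeneity, so $dg_i\in\sum_jA\,df_j$. Hence $\Psi=c\,\Phi$ with $c\in A$, and comparing degrees gives $c\in K^\times$.

It follows that the coefficients of $\Psi$ have greatest common divisor $1$, and that $dh\wedge\Psi=0$ for every $h\in Z(\tilde\pi)$. By the Lemma, the $g_i$ generate $Z(\tilde\pi)$. They are algebraically independent because $\Psi\ne0$, and $\Psi/\omega=c\,\Lambda^r\tilde\pi$. ∎
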